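\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\dX}{\mathrm d_{\X}}
\newcommand{\dY}{\mathrm d_{\Y}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\h}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}[1]{|\mathrm d #1|_{\rm HS}}
\newcommand{\KS}{{\rm KS}^{1,2}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\begin{document}

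\title{A coupling proof of the Lipschitz continuity of harmonic maps from ${\rm RCD}(K,N)$ spaces to ${\rm CAT}(\kappa)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gennaioli's theorem that an energy minimizing map from an open subset of an ${\rm RCD}(K,N)$ space into a ball of radius less than $\pi/2$ in a ${\rm CAT}(1)$ space is locally Lipschitz. We show that a two-point bound on the map is preserved by the heat flow, which turns an integrable bound into a uniform one. The proof needs no prior continuity or higher integrability, no Hopf-Lax regularization and no perturbation argument.
\end{abstract}

\tableofcontents

\section{Introduction}

The ${\rm RCD}(K,N)$ condition \cite{AGS14,Gig15} is a synthetic form of the bounds ${\rm Ric}\geq K$ and $\dim\leq N$, and the ${\rm CAT}(\kappa)$ condition \cite{BH99} is a synthetic form of ${\rm Sec}\leq\kappa$. These are the bounds that govern the gradient of a harmonic map. For a smooth harmonic map $u$ between manifolds, and $\kappa\geq0$, the Bochner-Eells-Sampson formula \cite{ES64} gives
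\[
\tfrac12\Delta\HS{u}^2\geq K\HS{u}^2-\kappa\HS{u}^4 .
\]
If $\kappa=0$, a local gradient bound follows from the mean value inequality. If $\kappa>0$, the quartic term can be compensated when the image lies in a ball of radius less than $\pi/(2\sqrt\kappa)$. On singular spaces the formula is not available in advance, and a substitute is needed.

For smooth domains, Lipschitz continuity was proved by Korevaar and Schoen \cite{KS93} for ${\rm CAT}(0)$ targets and by Serbinowski \cite{Ser95} for ${\rm CAT}(\kappa)$ targets; see also \cite{ZZZ19}. For ${\rm CAT}(0)$ targets, Zhang and Zhu \cite{ZZ18} treated Alexandrov domains, and Gigli \cite{Gig23} and Mondino and Semola \cite{MS22} treated ${\rm RCD}(K,N)$ domains; a parabolic version is in \cite{HZZ26}. These proofs on singular domains bound the Laplacian of a Hopf-Lax envelope of $\dY(u(x),u(y))$. The required expansions of $u$ hold only almost everywhere, so a delicate perturbation argument is used to move contact points into the good set.

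For ${\rm RCD}(K,N)$ domains and $\kappa>0$, Gennaioli, Gigli, Zhang and Zhu \cite{GGZZ} proved H\"older continuity, higher integrability of the energy density and a differential inequality for the envelope. Gennaioli \cite{Gen26} combined these three results with a maximal function estimate, an average over the Hopf-Lax parameter and a Moser iteration, and obtained Lipschitz continuity. Our purpose is to prove his theorem without any of these steps. By scaling the target it suffices to consider $\kappa=1$.

\begin{theorem}\label{thm:main}
Let $(\X,\dX,\m)$ be an ${\rm RCD}(K,N)$ space with $N<\infty$, let $\Omega\subset\X$ be bounded and open with $\m(\X\setminus\Omega)>0$, and let $(\Y,\dY)$ be a ${\rm CAT}(1)$ space. If $u:\Omega\to\Y$ is harmonic and
\[
u(\Omega)\subset B_\rho(o),\qquad \rho<\frac\pi2,
\]
then $u$ has a locally Lipschitz representative. Moreover, if $B_{4R}(x_0)\subset\Omega$ and $KR^2\geq-1$, its pointwise Lipschitz constant satisfies
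\begin{equation}\label{eq:estimate}
\sup_{B_R(x_0)}\lip u\leq C(N,\rho)\bigg(\fint_{B_{2R}(x_0)}\HS{u}^2\de\m\bigg)^{1/2}.
\end{equation}
\end{theorem}

For the consequences of the theorem, among them a Bochner inequality and a Liouville theorem, we refer to \cite{GGZZ,Gen26}.

Here is an outline for $K=0$, ignoring localization. We use a function $\Phi(x,y)$, comparable to a power of $\dY(u(x),u(y))$, such that
\begin{equation}\label{eq:outline}
\Phi(x,y)\leq\int\Phi\de\gamma+t\eps_t(x)+t\eps_t(y),\qquad \|\eps_t\|_{L^1}\to0\ \text{ as }t\to0,
\end{equation}
for every coupling $\gamma$ of the heat kernel measures at time $t$ issuing from $x$ and $y$. The Ricci bound provides a coupling that does not increase distances. Hence, if
\[
\Phi(x,y)\leq b(x)+b(y)\qquad\text{whenever }\dX(x,y)\leq r,
\]
then the same holds with $\h_tb+t\eps_t$ in place of $b$, where $\h_t$ is the heat flow. After $T/t$ steps the total error has $L^1$ norm $T\|\eps_t\|_{L^1}$, so in the limit $b$ is replaced by $\h_Tb$. The definition of the energy supplies an integrable $b$, and then $\h_Tb$ is bounded. The error in \eqref{eq:outline} is a sum of functions of one variable and only has to be small in $L^1$. This is why no contact point has to be selected.

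Several ingredients are borrowed. The study of harmonic maps through couplings and convex functions of two points is due to Kendall \cite{Ken90}. Our $\Phi$ is a variant of the functions of J\"ager and Kaul \cite{JK79} and Kendall \cite{Ken91}; see \cite{Yok16} for ${\rm CAT}(1)$ spaces. Sturm \cite{Stu05} used Wasserstein contraction to propagate Lipschitz bounds along a nonlinear semigroup. Combining a four-point inequality with short-time expansions is an idea of \cite{ZZ18}, carried out with the heat flow in \cite{Gig23,MS22}. Two-point bounds of the above form go back to Haj\l asz \cite{Haj96}. What we add is inequality \eqref{eq:outline}, with its $L^1$ error, and its iteration on such bounds.

Section \ref{sec:prelim} states the standard results that we use, none of which concerns harmonic maps, and proves three preparatory lemmas. Section \ref{sec:main} contains the proofs of \eqref{eq:outline} and of Theorem \ref{thm:main}.

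\section{Preliminaries}\label{sec:prelim}

As usual, $\Y$ is complete and $\m$ has full support. Fix $x_0$ and $R$ as in Theorem \ref{thm:main} and write $B_s:=B_s(x_0)$. After multiplying $\dX$ and $\m$ by constants, we may assume throughout that
\[
K=-1,\qquad R=1,\qquad B_4\subset\Omega,\qquad \m(B_2)=1 .
\]
Unless otherwise stated, $C$ denotes constants depending only on $N$ and $\rho$. Laplacian inequalities are meant weakly, against nonnegative compactly supported Lipschitz functions.

The space $\X$ is proper and satisfies the Bishop-Gromov inequality \cite{Stu06}
\begin{equation}\label{eq:BG}
\m(B_{\lambda r}(x))\leq\lambda^Ne^{C\lambda r}\,\m(B_r(x))\qquad(\lambda\geq1,\ r>0).
\end{equation}
By \cite[Lemma 3.1]{MN19} there is a cut-off $\eta\in\Lip_c(B_4)$ with $0\leq\eta\leq1$, $\eta=1$ on $B_2$ and $\Delta\eta\in L^\infty$.

The heat flow is given by $\h_tf(x)=\int f\de\mu_{t,x}$, where $\mu_{t,x}=H_t(x,\cdot)\m$ is a probability measure and the kernel $H_t$ is symmetric and continuous. It is a strongly continuous contraction semigroup on $L^1$, and it maps bounded Lipschitz functions to Lipschitz functions \cite{AGS14}. We need three further facts about it.

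\begin{theorem}\label{thm:heat}
\begin{enumerate}
\item[\rm(i)] For $0<t\leq1$ we have $H_t(x,y)\leq C\,\m(B_{\sqrt t}(x))^{-1}e^{-\dX^2(x,y)/(5t)}$.
\item[\rm(ii)] For all $x,y\in\X$ and $t>0$ there is a coupling of $\mu_{t,x}$ and $\mu_{t,y}$ concentrated on the pairs $(x',y')$ with $\dX(x',y')\leq e^t\,\dX(x,y)$.
\item[\rm(iii)] Let $n\leq N$ be the essential dimension of $\X$ and $c_n:=2^{-n}/\Gamma(\frac n2+1)$. For a.e.\ $x$ and every $\lambda>0$, as $t\to0$,
\[
\frac{\m(B_{\lambda\sqrt t}(x))}{\m(B_{\sqrt t}(x))}\to\lambda^n,\qquad
\sup_{y\in B_{\lambda\sqrt t}(x)}\Big|\m(B_{\sqrt t}(x))H_t(x,y)-c_ne^{-\dX^2(x,y)/(4t)}\Big|\to0 .
\]
\end{enumerate}
\end{theorem}

Item (i) is the Gaussian upper bound of \cite{JLZ16}, and (ii) is the $W_\infty$-contraction of \cite{Sav14}. Item (iii) expresses that the blow-ups at a.e.\ point converge to $\R^n$ \cite{MN19,BS20}, together with their heat kernels \cite{AHT18}. From (i) and \eqref{eq:BG} we get, for $0<t\leq1$ and $\sigma>0$,
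\begin{equation}\label{eq:tail}
\mu_{t,x}(\X\setminus B_\sigma(x))\leq Ce^{-\sigma^2/(10t)}\quad(x\in\X),\qquad
H_t(x,\cdot)\leq Ct^{-N/2}\quad(x\in B_2).
\end{equation}

We turn to the energy. Maps in $L^2(\Omega,\Y)$ are Borel and essentially separably valued. For such a map $v$, let
\[
\mathbf{ks}_r[v](x):=\bigg(\fint_{B_r(x)}\frac{\dY^2(v(x),v(y))}{r^2}\de\m(y)\bigg)^{1/2}
\]
if $B_r(x)\subset\Omega$, and let $\mathbf{ks}_r[v](x):=0$ otherwise.

\begin{definition}
The space $\KS(\Omega,\Y)$ consists of the maps with finite energy $\liminf_{r\to0}\int_\Omega\mathbf{ks}_r[v]^2\de\m$. A map $u$ in this space is \emph{harmonic} if it minimizes the energy among the maps $v\in\KS(\Omega,\Y)$ with $\dY(u,v)\in W^{1,2}_0(\Omega)$.
\end{definition}

The following is contained in \cite[Theorems 3.13 and 5.7, Proposition 6.7]{GT21}.

\begin{theorem}\label{thm:GT}
If $v\in\KS(\Omega,\Y)$, then $\mathbf{ks}_r[v]$ converges as $r\to0$, a.e.\ and in $L^2_{\rm loc}(\Omega)$, to a function $e_2[v]\in L^2(\Omega)$, and $\HS{v}^2=(n+2)e_2[v]^2$. Every $f\in\KS(\Omega,\R)$ belongs to $W^{1,2}_{\rm loc}(\Omega)$, with $|\nabla f|^2=(n+2)e_2[f]^2$.
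\end{theorem}

The formula for $\HS{v}$ may be taken as its definition. We use harmonicity only through the inequality $\int_\Omega\HS{u}^2\de\m\leq\int_\Omega\HS{v}^2\de\m$, for maps $v\in\KS(\Omega,\Y)$ that agree with $u$ outside a compact subset of $\Omega$.

The ball $B_\rho(o)$ is convex and has diameter less than $\pi$. On it we use the chordal distance $\delta:=2\sin(\dY/2)$, which satisfies
\[
\delta^2=2-2\cos\dY,\qquad \tfrac2\pi\dY\leq\delta\leq\dY,\qquad \dY^2\leq\delta^2+\dY^3 .
\]

\begin{lemma}\label{lem:cone}
For $P,P',Q,Q'\in B_\rho(o)$ we have
\begin{equation}\label{eq:four}
2\delta(P,Q)\delta(P',Q')\geq\delta^2(P',Q)-\delta^2(P',P)+\delta^2(Q',P)-\delta^2(Q',Q).
\end{equation}
Moreover, fix $Q$. For $\tau\geq0$ put $f:=\cos\dY(P,Q)$ and $\nu:=(1+2\tau f+\tau^2)^{1/2}$. There are points $P_\tau$ on the geodesic $[P,Q]$, with $P_0=P$, such that
\begin{equation}\label{eq:push}
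\nu\nu'\,\delta^2(P_\tau,P'_{\tau'})\leq\delta^2(P,P')+2(\tau-\tau')(f-f')+(\tau-\tau')^2,
\end{equation}
where $f',\nu'$ are the quantities associated with $P',\tau'$.
\end{lemma}

\begin{proof}
The Euclidean cone over $\Y$ is ${\rm CAT}(0)$ by Berestovskii's theorem \cite[II.3.14]{BH99}. We view $\Y$ as its unit sphere, so that the cone distance on $B_\rho(o)$ is $\delta$. Then \eqref{eq:four} is Reshetnyak's inequality: in the plane it is the Cauchy-Schwarz inequality, and a ${\rm CAT}(0)$ quadrilateral has a planar model with equal sides and no shorter diagonals \cite[II.1.11]{BH99}.

The cone over $[P,Q]$ is a convex planar sector. In it the vector $P+\tau Q$ has length $\nu$, and we let $P_\tau$ be its direction. Put $\lambda:=\tau/(1+\tau)$ and $A:=(1-\lambda)P+\lambda Q$. For $S\in B_\rho(o)$ the ${\rm CAT}(0)$ inequality reads
\[
|A|^2+1-2|A|\cos\dY(P_\tau,S)\leq(1-\lambda)\delta^2(P,S)+\lambda\delta^2(Q,S)-\lambda(1-\lambda)\delta^2(P,Q).
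\]
Since $|A|^2=1-\lambda(1-\lambda)\delta^2(P,Q)$ and $|A|=\nu/(1+\tau)$, this says that
\[
\nu\cos\dY(P_\tau,S)\geq\cos\dY(P,S)+\tau\cos\dY(Q,S).
\]
We apply this to $P_\tau$ with $S=P'_{\tau'}$, and then to $P'_{\tau'}$ with $S=P$ and $S=Q$. We obtain
\[
\nu\nu'\cos\dY(P_\tau,P'_{\tau'})\geq\cos\dY(P,P')+\tau'f+\tau f'+\tau\tau' .
\]
Together with $2\nu\nu'\leq\nu^2+\nu'^2$, this gives \eqref{eq:push}.
\end{proof}

From now on $u$ is the map of Theorem \ref{thm:main}. We choose a Borel representative with separable image in $B_\rho(o)$ and extend it by the value $o$ outside $\Omega$. For $x,y\in\X$ and $r>0$ we put
\[
D(x,y):=\dY(u(x),u(y)),\qquad k_r(x):=\frac1r\bigg(\fint_{B_r(x)}D^2(x,y)\de\m(y)\bigg)^{1/2},
\]
and we let $E$ be a finite Borel representative of $\HS{u}^2$. On each $U\Subset\Omega$ we have $k_r=\mathbf{ks}_r[u]$ for small $r$. Since $k_r\leq\pi/r$, it follows that
\begin{equation}\label{eq:kbound}
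\sup_{r>0}\|k_r\|_{L^2(U)}<\infty .
\end{equation}

The next lemma does not use harmonicity. Part (iii) is an $L^1$ version of an expansion used in \cite{Gig23,MS22}; see also \cite{HZZ26}.

\begin{lemma}\label{lem:sobolev}
Let $U\Subset\Omega$.
\begin{enumerate}
\item[\rm(i)] If $\dX(x,y)\leq r\leq1$, then $D(x,y)\leq Cr\,(k_{2r}(x)+k_{2r}(y))$.
\item[\rm(ii)] As $r\to0$, $\ r^{-2}\fint_{B_r(x)}D^3(x,y)\de\m(y)\to0$ in $L^1(U)$.
\item[\rm(iii)] As $t\to0$, $\ t^{-1}\int D^2(x,y)\de\mu_{t,x}(y)\to2E(x)$ in $L^1(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Average $D(x,y)\leq D(x,z)+D(y,z)$ over $z\in B_r(x)$. Then use $B_r(x)\subset B_{2r}(y)\subset B_{3r}(x)$, \eqref{eq:BG} and the Cauchy-Schwarz inequality.

(ii) Let $a_r:=k_{2r}^2\min\{1,rk_{2r}\}$. By (i) and $D\leq\pi$, we have $r^{-2}D^3(x,y)\leq C(a_r(x)+a_r(y))$ for $y\in B_r(x)$. By Fubini's theorem and \eqref{eq:BG}, the $L^1(U)$ norm in question is at most $C$ times the integral of $a_r$ over the $r$-neighbourhood of $U$. This tends to $0$, because $k_{2r}^2$ converges in $L^1_{\rm loc}(\Omega)$ and the other factor is bounded and tends to $0$ a.e.

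(iii) For $a>0$ and $t\leq1$, Fubini's theorem gives
\begin{align*}
I^a_t(x)&:=\frac1{t\,\m(B_{\sqrt t}(x))}\int D^2(x,y)\,e^{-\dX^2(x,y)/(at)}\de\m(y)\\
&\phantom{:}=\frac2a\int_0^\infty\lambda^3e^{-\lambda^2/a}\,\frac{\m(B_{\lambda\sqrt t}(x))}{\m(B_{\sqrt t}(x))}\,k^2_{\lambda\sqrt t}(x)\de\lambda .
\end{align*}
The volume ratio is at most $Ce^{C\lambda}$ and tends to $\lambda^n$ a.e. By Theorem \ref{thm:GT}, \eqref{eq:kbound} and dominated convergence, $I^a_t\to a^{\frac n2+1}\Gamma(\frac n2+2)\,e_2[u]^2$ in $L^1(U)$. In particular $c_nI^4_t\to2(n+2)e_2[u]^2=2E$. By Theorem \ref{thm:heat}(i) and (iii), the functions
\[
\theta_t(x):=\sup_{y\in\X}\ e^{\dX^2(x,y)/(6t)}\Big|\m(B_{\sqrt t}(x))H_t(x,y)-c_ne^{-\dX^2(x,y)/(4t)}\Big|
\]
are uniformly bounded and tend to $0$ a.e. The function in the statement differs from $c_nI^4_t$ by at most $\theta_tI^6_t$, which therefore tends to $0$ in $L^1(U)$.
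\end{proof}

For $Q\in B_\rho(o)$ let $q_Q:=\delta^2(u,Q):\X\to[0,4]$. The following inequality is the only consequence of minimality that we need. For $Q=o$ it is \cite[Lemma 3.19]{GGZZ}. We give a proof because, for other $Q$, the distance $\dY(u,Q)$ may exceed $\pi/2$.

\begin{lemma}\label{lem:EL}
For every $Q\in B_\rho(o)$ we have $q_Q\in W^{1,2}_{\rm loc}(\Omega)$, $|\nabla q_Q|\leq2\sqrt E$ and
\[
\Delta q_Q\geq(2-q_Q)E\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Let $f:=\cos\dY(u,Q)$, so that $q_Q=2-2f$. As $|f(x)-f(y)|\leq D(x,y)$, the first two claims follow from Theorem \ref{thm:GT}.

Take $0\leq\varphi\in\Lip_c(\Omega)$, and let $\tau:=\eps\varphi$ with $\eps>0$ so small that $\tau\leq1/2$. With the notation of Lemma \ref{lem:cone}, put $v(x):=(u(x))_{\tau(x)}$ and $\nu:=(1+2\tau f+\tau^2)^{1/2}\in[\frac12,\frac32]$. In this proof constants may depend on $\tau$. Writing $\ell:=D(x,y)+\dX(x,y)$, we have $|\nu(x)-\nu(y)|\leq C\ell$, and $\dY(v(x),v(y))\leq C\ell$ by \eqref{eq:push}. Thus $v\in\KS(\Omega,\Y)$, and $v=u$ outside the support of $\varphi$. Using \eqref{eq:push} again,
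\[
\nu^2(x)\,\dY^2(v(x),v(y))\leq D^2(x,y)+2(\tau(x)-\tau(y))(f(x)-f(y))+(\tau(x)-\tau(y))^2+C\ell^3 .
\]
Average over $y\in B_r(x)$, multiply by $(n+2)r^{-2}$ and let $r\to0$. The last term disappears by Lemma \ref{lem:sobolev}(ii). Theorem \ref{thm:GT} and polarization give $\nu^2\HS{v}^2\leq E+2\nabla\tau\cdot\nabla f+|\nabla\tau|^2$ a.e. By minimality,
\[
\int_\Omega E\de\m\leq\int_\Omega\frac{E+2\eps\nabla\varphi\cdot\nabla f+\eps^2|\nabla\varphi|^2}{1+2\eps\varphi f+\eps^2\varphi^2}\de\m .
\]
Differentiating at $\eps=0^+$ yields $\int\nabla\varphi\cdot\nabla f\de\m\geq\int\varphi fE\de\m$. This is $\Delta f\leq-fE$, which is equivalent to the last claim.
\end{proof}

\section{Main results}\label{sec:main}

We first integrate Lemma \ref{lem:EL} along the heat flow. The important point is that the error does not depend on $Q$.

\begin{lemma}\label{lem:step}
There are Borel functions $\eps_t:B_2\to[0,\infty)$, $0<t\leq1$, with $\|\eps_t\|_{L^1(B_2)}\to0$ as $t\to0$, such that for every $t$ and a.e.\ $x\in B_2$
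\begin{align}
(\h_tq_{u(x)})(x)&\leq2tE(x)+t\eps_t(x),\label{eq:upper}\\
(\h_tq_Q)(x)&\geq q_Q(x)+t\,(2-q_Q(x))E(x)-t\eps_t(x)\qquad\text{for all }Q\in u(\X)\cup\{o\}.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
It suffices to find an error term for each inequality and add the two. For \eqref{eq:upper} we use Lemma \ref{lem:sobolev}(iii) and $\delta\leq\dY$.

For \eqref{eq:lower}, fix $Q$ and write $q=q_Q$. Lemma \ref{lem:EL} and the Leibniz rule give
\[
\Delta(\eta q)\geq(2-q)\eta E-\beta\quad\text{on }\X,\qquad \beta:=4|\nabla\eta|\sqrt E+4|\Delta\eta| .
\]
Here $\beta\in L^1(\X)$ vanishes a.e.\ on $B_2$. All terms have compact support, so we may test with $\h_s\varphi$, where $0\leq\varphi\in\Lip_c(\X)$, and integrate over $s\in(0,t)$. As $\varphi$ is arbitrary, we obtain
\[
\h_tq\geq\h_t(\eta q)\geq q+\int_0^t\h_s\big((2-q)\eta E-\beta\big)\de s\qquad\text{a.e.\ on }B_2 .
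\]
Since $|2-q|\leq2$ and $|q(x)-q(y)|\leq2D(x,y)$, the integrand at $x\in B_2$ is at least $(2-q(x))E(x)-\zeta_s(x)$, where
\[
\zeta_s(x):=2|\h_s(\eta E)-\eta E|(x)+\h_s\beta(x)+2\int(\eta E)(y)D(x,y)H_s(x,y)\de\m(y).
\]
As $s\to0$, the first two terms tend to $0$ in $L^1(B_2)$ by strong continuity. By the symmetry of $H_s$, the $L^1$ norm of the third is at most
\[
2\int(\eta E)(y)\bigg(\int D(x,y)\de\mu_{s,y}(x)\bigg)\de\m(y).
\]
The inner integral is bounded by $\pi$, and it tends to $0$ in measure on the support of $\eta$ by Lemma \ref{lem:sobolev}(iii). Hence $\zeta_s\to0$ in $L^1(B_2)$.

Thus for each $Q$ the inequality in \eqref{eq:lower} holds a.e.\ with the error $\frac1t\int_0^t\zeta_s\de s$, which is independent of $Q$. One negligible set serves for a countable dense set of points $Q$. It then serves for all $Q$, because $|q_Q-q_{Q'}|\leq2\dY(Q,Q')$.
\end{proof}

We now define, on $\X$ and on $\X\times\X$,
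\[
p:=\frac2{\cos\rho}>2,\qquad \psi:=\cos\dY(u,o)-\frac1p,\qquad w(x,y):=\delta(u(x),u(y)),
\]
\[
\Phi(x,y):=\frac{w^p(x,y)}{\big(\psi(x)\psi(y)\big)^{(p-1)/2}} .
\]
Since $1/p\leq\psi\leq1$, we have $C^{-1}D^p\leq\Phi\leq CD^p$. In particular $\Phi\leq C$.

We say that a property holds for \emph{essentially all} $x,y$ if there is an $\m$-negligible set such that it holds whenever neither $x$ nor $y$ lies in that set. Such a property holds $\gamma$-a.e.\ for every coupling $\gamma$ of two absolutely continuous measures.

\begin{proposition}\label{prop:mean}
Let $0<t\leq1$. For essentially all $x,y\in B_2$ and every coupling $\gamma$ of $\mu_{t,x}$ and $\mu_{t,y}$,
\[
\Phi(x,y)\leq\int\Phi\de\gamma+Ct\,\big(\eps_t(x)+\eps_t(y)\big).
\]
\end{proposition}

\begin{proof}
Let $x,y$ be points at which Lemma \ref{lem:step} holds. We may assume $w_0:=w(x,y)>0$. By \eqref{eq:four}, for all $x',y'\in\X$,
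\[
2w_0\,w(x',y')\geq(q_{u(y)}-q_{u(x)})(x')+(q_{u(x)}-q_{u(y)})(y').
\]
The $\gamma$-integral of the right-hand side depends only on the marginals. By \eqref{eq:upper} and \eqref{eq:lower}, the first summand has integral at least $w_0^2-tw_0^2E(x)-2t\eps_t(x)$, and symmetrically for the second. Therefore
\begin{equation}\label{eq:w}
\frac{\int w\de\gamma-w_0}{w_0}\geq-\frac t2\big(E(x)+E(y)\big)-\frac t{w_0^2}\big(\eps_t(x)+\eps_t(y)\big).
\end{equation}
Next, \eqref{eq:lower} with $Q=o$ gives $\psi-\h_t\psi\geq tE\cos\dY(u,o)-t\eps_t$ at $x$ and at $y$. Since $(p-1)\cos\dY(u,o)\geq p\psi$, at both points we have
\begin{equation}\label{eq:psi}
(p-1)\,\frac{\psi-\h_t\psi}{\psi}\geq ptE-Ct\eps_t .
\end{equation}

The function $(w,a,b)\mapsto w^p(ab)^{-(p-1)/2}$ is convex on $[0,\infty)\times(0,\infty)^2$. Indeed, $z(w/z)^p$ is jointly convex and nonincreasing in $z$, and $z=\sqrt{ab}$ is concave. We bound this function below by its tangent plane at $(w_0,\psi(x),\psi(y))$ and integrate against $\gamma$:
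\[
\int\Phi\de\gamma-\Phi(x,y)\geq\Phi(x,y)\bigg[p\,\frac{\int w\de\gamma-w_0}{w_0}+\frac{p-1}2\,\frac{\psi-\h_t\psi}{\psi}(x)+\frac{p-1}2\,\frac{\psi-\h_t\psi}{\psi}(y)\bigg].
\]
When we insert \eqref{eq:w} and \eqref{eq:psi}, the terms containing $E$ cancel. The claim follows because $\Phi(x,y)$ and $\Phi(x,y)/w_0^2$ are both at most $C$.
\end{proof}

We now iterate this inequality. Fix $0<r\leq1$. For $s\in[1,2]$, let $M(s)\geq0$ be the least constant such that
\[
\Phi(x,y)\leq M(s)\qquad\text{for essentially all }x,y\in B_s\text{ with }\dX(x,y)\leq re^{s-2}.
\]
The factor $e^{s-2}$ leaves room for the expansion of distances in Theorem \ref{thm:heat}(ii).

\begin{proposition}\label{prop:iteration}
For $1\leq s<s'\leq2$ we have
\[
M(s)\leq\tfrac12M(s')+C(s'-s)^{-Np/2}\,r^p\,\|k_{2r}\|^p_{L^2(B_2)} .
\]
\end{proposition}

\begin{proof}
Put $M:=M(s')$, $\sigma:=(s'-s)/3$ and $\ell:=re^{s'-2}\leq r$. By \eqref{eq:tail} there is $c=c(N)\in(0,1]$ such that, with $T:=c\sigma^2$,
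\begin{equation}\label{eq:T}
\mu_{t,x}(\X\setminus B_\sigma(x))\leq\tfrac1{16}\qquad\text{for all }x\in\X,\ 0<t\leq T.
\end{equation}
Let $\widetilde\Phi:=\Phi\,\chi_{B_{s'}\times B_{s'}}$. For essentially all $x,y\in\X$ with $\dX(x,y)\leq\ell$ we have $\widetilde\Phi(x,y)\leq M$. For these pairs, writing $\widetilde\Phi=\widetilde\Phi^{1-2/p}\,\widetilde\Phi^{2/p}$ and using Lemma \ref{lem:sobolev}(i), we get
\begin{equation}\label{eq:start}
\widetilde\Phi(x,y)\leq b(x)+b(y),\qquad b:=CM^{1-2/p}r^2k_{2r}^2\,\chi_{B_2}+2M\chi_{\X\setminus B_{s+\sigma}} .
\end{equation}
The second term of $b$ is not needed for this inequality; it will take care of points near the boundary.

Let $J\geq1$ be an integer and $t:=T/J$. Define
\[
b_0:=b,\qquad b_{j+1}:=\h_tb_j+t\tilde\eps_t,\qquad \tilde\eps_t:=C_1\big(\eps_t+t^{-1}e^{-\sigma^2/(10t)}\big)\chi_{B_2},
\]
with $C_1=C_1(N,\rho)$ large. We claim that, for $0\leq j\leq J$,
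\begin{equation}\label{eq:claim}
\widetilde\Phi(x,y)\leq b_j(x)+b_j(y)\qquad\text{for essentially all }x,y\in\X\text{ with }\dX(x,y)\leq e^{-jt}\ell .
\end{equation}
For $j=0$ this is \eqref{eq:start}. Assume it for some $j<J$, and let $\dX(x,y)\leq e^{-(j+1)t}\ell$.

Suppose first that one of the points, say $x$, lies outside $B_{s+2\sigma}$. Then $b\geq2M$ on $B_\sigma(x)$, so \eqref{eq:T} gives $b_{j+1}(x)\geq\h_{(j+1)t}b(x)\geq M$. This suffices, since $\widetilde\Phi(x,y)\leq M$ for essentially all such pairs.

Suppose now that $x,y\in B_{s+2\sigma}$, and let $\gamma$ be the coupling of Theorem \ref{thm:heat}(ii). By \eqref{eq:tail}, it gives mass at most $Ce^{-\sigma^2/(10t)}$ to the complement of $B_{s'}\times B_{s'}$. It is concentrated on pairs at distance at most $e^{-jt}\ell$, so the inductive hypothesis applies $\gamma$-a.e. Proposition \ref{prop:mean} then gives, for essentially all such $x,y$,
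\begin{align*}
\widetilde\Phi(x,y)&\leq\int\widetilde\Phi\de\gamma+t\tilde\eps_t(x)+t\tilde\eps_t(y)\\
&\leq\h_tb_j(x)+\h_tb_j(y)+t\tilde\eps_t(x)+t\tilde\eps_t(y)=b_{j+1}(x)+b_{j+1}(y).
\end{align*}
This proves \eqref{eq:claim}.

Now $b_J-\h_Tb=t\sum_{j=0}^{J-1}\h_{jt}\tilde\eps_t$ has $L^1$ norm at most $T\|\tilde\eps_t\|_{L^1}$, which tends to $0$ as $J\to\infty$. Hence $b_J\to\h_Tb$ a.e.\ along a subsequence. Since $T\leq s'-s$, we have $e^{-T}\ell\geq re^{s-2}$, and therefore
\[
\Phi(x,y)\leq\h_Tb(x)+\h_Tb(y)\qquad\text{for essentially all }x,y\in B_s\text{ with }\dX(x,y)\leq re^{s-2}.
\]
We bound $\h_Tb$ on $B_s$ by the kernel bound in \eqref{eq:tail} and by \eqref{eq:T}, and find
\[
M(s)\leq2\sup_{B_s}\h_Tb\leq C\sigma^{-N}M^{1-2/p}r^2\|k_{2r}\|_{L^2(B_2)}^2+\tfrac14M .
\]
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We absorb the term $\frac12M(s')$ in the usual way \cite{GG82}. Let $\vartheta\in(0,1)$ satisfy $\vartheta^{Np/2}=3/4$, and apply Proposition \ref{prop:iteration} to the consecutive radii $s_i:=2-\vartheta^i$, $i\geq0$. For every $j\geq1$ we get
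\[
M(1)\leq2^{-j}M(s_j)+Cr^p\|k_{2r}\|_{L^2(B_2)}^p\sum_{i=0}^{j-1}\Big(\frac23\Big)^i .
\]
As $\Phi$ is bounded, the first term vanishes when $j\to\infty$. Recalling that $D^p\leq C\Phi$, we conclude that
\begin{equation}\label{eq:final}
\dY(u(x),u(y))\leq Cr\,\|k_{2r}\|_{L^2(B_2)}\qquad\text{for essentially all }x,y\in B_1\text{ with }\dX(x,y)<r/e .
\end{equation}
Remove one negligible set that works for all rational $r\in(0,1]$. By \eqref{eq:final}, \eqref{eq:kbound} and $D\leq\pi$, the map $u$ is Lipschitz on the rest of $B_1$. That set is dense in $B_1$ and $\Y$ is complete, so $u$ has a Lipschitz representative on $B_1$.

For this representative, \eqref{eq:final} holds for all pairs by continuity. Taking $r=3\dX(x,y)$ and letting $y\to x$ gives $\lip u(x)\leq C\|e_2[u]\|_{L^2(B_2)}$ for every $x\in B_1$. After undoing the normalization, this is \eqref{eq:estimate}.

Finally, every $x_0\in\Omega$ admits a radius $R$ as in the statement, and continuous representatives agree on overlapping balls. Hence $u$ has a locally Lipschitz representative on $\Omega$.
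\end{proof}

\begin{thebibliography}{GGZZ99}
\small

\bibitem[AGS14]{AGS14} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below, \emph{Duke Math. J.} 163 (2014).

\bibitem[AHT18]{AHT18} L.~Ambrosio, S.~Honda, D.~Tewodrose, Short-time behavior of the heat kernel and Weyl's law on ${\rm RCD}^*(K,N)$ spaces, \emph{Ann. Global Anal. Geom.} 53 (2018).

\bibitem[BH99]{BH99} M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BS20]{BS20} E.~Bru\`e, D.~Semola, Constancy of the dimension for ${\rm RCD}(K,N)$ spaces via regularity of Lagrangian flows, \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem[ES64]{ES64} J.~Eells, J.~H.~Sampson, Harmonic mappings of Riemannian manifolds, \emph{Amer. J. Math.} 86 (1964).

\bibitem[Gen26]{Gen26} L.~Gennaioli, Lipschitz continuity of harmonic maps between ${\rm RCD}(K,N)$ spaces and ${\rm CAT}(\kappa)$ spaces, arXiv:2607.27010.

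\bibitem[GG82]{GG82} M.~Giaquinta, E.~Giusti, On the regularity of the minima of variational integrals, \emph{Acta Math.} 148 (1982).

\bibitem[GGZZ]{GGZZ} L.~Gennaioli, N.~Gigli, H.-C.~Zhang, X.-P.~Zhu, Comments on the regularity of harmonic maps between singular spaces, cvgmt.sns.it/paper/6713. Numbering as quoted in \cite{Gen26}.

\bibitem[Gig15]{Gig15} N.~Gigli, On the differential structure of metric measure spaces and applications, \emph{Mem. Amer. Math. Soc.} 236 (2015).

\bibitem[Gig23]{Gig23} N.~Gigli, On the regularity of harmonic maps from ${\rm RCD}(K,N)$ to ${\rm CAT}(0)$ spaces and related results, \emph{Ars Inven. Anal.} (2023), Paper No.~5.

\bibitem[GT21]{GT21} N.~Gigli, A.~Tyulenev, Korevaar-Schoen's energy on strongly rectifiable spaces, \emph{Calc. Var. Partial Differential Equations} 60 (2021).

\bibitem[Haj96]{Haj96} P.~Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996).

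\bibitem[HZZ26]{HZZ26} B.-X.~Han, H.-C.~Zhang, X.-P.~Zhu, Lipschitz regularity of harmonic map heat flows from ${\rm RCD}$ spaces into ${\rm CAT}(0)$ spaces, arXiv:2608.03442.

\bibitem[JK79]{JK79} W.~J\"ager, H.~Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, \emph{Manuscripta Math.} 28 (1979).

\bibitem[JLZ16]{JLZ16} R.~Jiang, H.~Li, H.-C.~Zhang, Heat kernel bounds on metric measure spaces and some applications, \emph{Potential Anal.} 44 (2016).

\bibitem[Ken90]{Ken90} W.~S.~Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, \emph{Proc. London Math. Soc.} 61 (1990).

\bibitem[Ken91]{Ken91} W.~S.~Kendall, Convexity and the hemisphere, \emph{J. London Math. Soc.} 43 (1991).

\bibitem[KS93]{KS93} N.~Korevaar, R.~Schoen, Sobolev spaces and harmonic maps for metric space targets, \emph{Comm. Anal. Geom.} 1 (1993).

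\bibitem[MN19]{MN19} A.~Mondino, A.~Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds, \emph{J. Eur. Math. Soc.} 21 (2019).

\bibitem[MS22]{MS22} A.~Mondino, D.~Semola, Lipschitz continuity and Bochner-Eells-Sampson inequality for harmonic maps from ${\rm RCD}(K,N)$ spaces to ${\rm CAT}(0)$ spaces, arXiv:2202.01590.

\bibitem[Sav14]{Sav14} G.~Savar\'e, Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in ${\rm RCD}(K,\infty)$ metric measure spaces, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).

\bibitem[Ser95]{Ser95} T.~Serbinowski, \emph{Harmonic maps into metric spaces with curvature bounded above}, Ph.D. thesis, University of Utah, 1995.

\bibitem[Stu05]{Stu05} K.-T.~Sturm, A semigroup approach to harmonic maps, \emph{Potential Anal.} 23 (2005).

\bibitem[Stu06]{Stu06} K.-T.~Sturm, On the geometry of metric measure spaces II, \emph{Acta Math.} 196 (2006).

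\bibitem[Yok16]{Yok16} T.~Yokota, Convex functions and barycenter on ${\rm CAT}(1)$-spaces of small radii, \emph{J. Math. Soc. Japan} 68 (2016).

\bibitem[ZZ18]{ZZ18} H.-C.~Zhang, X.-P.~Zhu, Lipschitz continuity of harmonic maps between Alexandrov spaces, \emph{Invent. Math.} 211 (2018).

\bibitem[ZZZ19]{ZZZ19} H.-C.~Zhang, X.~Zhong, X.-P.~Zhu, Quantitative gradient estimates for harmonic maps into singular spaces, \emph{Sci. China Math.} 62 (2019).

\end{thebibliography}

\end{document}
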